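\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\PP}{\mathcal P_2}
\newcommand{\dd}{\mathbf d_2}
\newcommand{\En}{\mathcal E}
\newcommand{\x}{\bm x}
\newcommand{\z}{\bm z}
\newcommand{\p}{\bm p}
\newcommand{\X}{\bm X}
\newcommand{\bA}{\mathbf A}
\newcommand{\bH}{\mathbf H}
\DeclareMathOperator{\tr}{tr}

\title[Homogenization in the Wasserstein space with noise]{Quantitative homogenization of Hamilton--Jacobi equations in the Wasserstein space with idiosyncratic and common noise}
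\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove homogenization, with a rate, for second-order Hamilton--Jacobi equations in the Wasserstein space whose Hamiltonian, idiosyncratic noise and common noise all oscillate at scale $\e$. The Hamiltonian may be convex with quadratic growth, or Lipschitz and nonconvex. In contrast with the first-order theory, the cell problem of a single particle does not determine the limit: the effective common noise comes from a cell problem for two particles. Part of the common noise turns into idiosyncratic noise, and the remaining part can be infinite dimensional even when the original one is driven by two Brownian motions. The error is $O(\e^\gamma)$ for every $\gamma<1/3$, and for every $\gamma<1/2$ if the noise depends only on the fast variable. We also obtain the optimal rate $O(\e)$ when the noise does not oscillate, and the optimal rate $O(\sqrt\e)$ for Lipschitz Hamiltonians when its variance is of order $\e$. All estimates hold for the $N$-particle equations with constants independent of $N$.
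\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and setup of the problem}
Fix $T>0$ and integers $d,d_0\ge1$. We study the limit $\e\to0$ in the Hamilton--Jacobi (HJ) equation
\begin{equation}\label{HJBe}\tag{$\mathrm{HJB}_\e$}
\begin{aligned}
-\partial_tU^\e&-\frac12\int a(\tfrac x\e,x,m):D_xD_mU^\e\,m(dx)+\int H(\tfrac x\e,x,D_mU^\e,m)\,m(dx)\\
&-\frac12\iint\sigma_0(\tfrac x\e,x,m)\sigma_0(\tfrac{x'}\e,x',m)^\top:D^2_{mm}U^\e\,m(dx)m(dx')=0
\end{aligned}
\end{equation}
on $[0,T)\times\PP(\R^d)$, with $U^\e(T,\cdot)=G$. The Hamiltonian $H(y,x,p,m)$ and the matrices $\sigma(y,x,m)\in\R^{d\times d}$ and $\sigma_0(y,x,m)\in\R^{d\times d_0}$ are periodic in $y$, and $a=\sigma\sigma^\top+\sigma_0\sigma_0^\top$.

The model case is mean field control. An agent subject to an idiosyncratic noise $B$ and a common noise $B^0$ moves according to
\[
dX_s=b(\tfrac{X_s}\e,X_s,\alpha_s,m_s)\,ds+\sigma(\tfrac{X_s}\e,X_s,m_s)\,dB_s+\sigma_0(\tfrac{X_s}\e,X_s,m_s)\,dB^0_s,\qquad m_s=\mathcal L(X_s\mid B^0).
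\]
With $H=\sup_\alpha\{-b\cdot p-L\}$, equation \eqref{HJBe} is the Bellman equation for
\begin{equation}\label{value}
U^\e(t,m)=\inf_\alpha\E\Big[\int_t^TL(\tfrac{X_s}\e,X_s,\alpha_s,m_s)\,ds+G(m_T)\Big],\qquad m_t=m.
\end{equation}
Zero-sum games lead to Hamiltonians that are not convex.

Solutions of \eqref{HJBe} are obtained as limits, as $N\to\infty$, of the solutions of
\begin{equation}\label{HJBNe}\tag{$\mathrm{HJB}^N_\e$}
-\partial_tV^N_\e-\tfrac12\bA^\e(\x):D^2V^N_\e+\bH^\e(\x,\nabla V^N_\e)=0,\qquad V^N_\e(T,\x)=G(m_{\x}).
\end{equation}
Here $\x\in(\R^d)^N$, $m_{\x}=\frac1N\sum_i\delta_{x^i}$, $\nabla V=(ND_{x^i}V)_i$, and
\begin{gather*}
\bH^\e(\x,\p)=\frac1N\sum_iH(\tfrac{x^i}\e,x^i,p^i,m_{\x}),\\
\bA^\e_{ii}=a(\tfrac{x^i}\e,x^i,m_{\x}),\qquad
\bA^\e_{ij}=\sigma_0(\tfrac{x^i}\e,x^i,m_{\x})\sigma_0(\tfrac{x^j}\e,x^j,m_{\x})^\top\quad(i\ne j).
\end{gather*}

Ding, Ekren, Han and Zitridis \cite{DEHZ} treated convex Hamiltonians without noise. They proved the rate $O(\sqrt\e)$, and the optimal rate $O(\e)$ when $H=H(y,p)$. Their argument rests on the cost of moving one deterministic particle between two points, and they asked what happens in the presence of idiosyncratic noise, common noise, or both. Our first goal is to answer this question, allowing the noise itself to feel the microstructure. Our second goal is to find the optimal rates when the noise does not oscillate or is small.

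\subsection{Description and statement of main results}
The assumptions (A1)--(A3) and (A3$'$) are listed in Section \ref{sec:ass}. Those on $H$ and $G$ are weaker than in \cite{DEHZ}.

We begin with a single particle. The operator $\frac12a(y,x,m):D_y^2$ has a unique invariant probability measure $\pi^{x,m}$ on $\T^d$, and the classical theory \cite{BLP} gives the effective coefficients
\begin{equation}\label{one}
\bar a(x,m)=\int_{\T^d}a(y,x,m)\,\pi^{x,m}(dy),\qquad
\bar H(x,p,m)=\int_{\T^d}H(y,x,p,m)\,\pi^{x,m}(dy).
\end{equation}
It is tempting to average $\sigma_0$ against $\pi^{x,m}$ too. This is wrong in general, because the common noise correlates the fast variables of different particles, however far apart they are. The correct object is the invariant probability measure $\pi^{x,x',m}$ on $\T^d\times\T^d$ of the \emph{two-particle operator}
\begin{equation}\label{twoop}
\tfrac12a(y,x,m):D_y^2+\tfrac12a(y',x',m):D_{y'}^2+\sigma_0(y,x,m)\sigma_0(y',x',m)^\top:D_yD_{y'}.
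\end{equation}
Set
\begin{equation}\label{two}
\bar c(x,x',m)=\iint\sigma_0(y,x,m)\sigma_0(y',x',m)^\top\,\pi^{x,x',m}(dy,dy').
\end{equation}
The effective equation is
\begin{equation}\label{HJB}\tag{$\mathrm{HJB}$}
\begin{aligned}
-\partial_tU&-\frac12\int\bar a(x,m):D_xD_mU\,m(dx)+\int\bar H(x,D_mU,m)\,m(dx)\\
&-\frac12\iint\bar c(x,x',m):D^2_{mm}U\,m(dx)m(dx')=0,
\end{aligned}
\end{equation}
with $U(T,\cdot)=G$. Its $N$-particle version is
\begin{equation}\label{HJBN}\tag{$\mathrm{HJB}^N$}
-\partial_tV^N-\tfrac12\bar\bA(\x):D^2V^N+\bar\bH(\x,\nabla V^N)=0,\qquad V^N(T,\x)=G(m_{\x}),
\end{equation}
where $\bar\bA_{ii}=\bar a(x^i,m_{\x})$, $\bar\bA_{ij}=\bar c(x^i,x^j,m_{\x})$ for $i\neq j$, and $\bar\bH(\x,\p)=\frac1N\sum_i\bar H(x^i,p^i,m_{\x})$.

\begin{theorem}\label{main}
Assume (A1), (A2) and (A3), and let $0<\gamma<1/3$. There is a constant $C$, independent of $N$ and $\e$, such that
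\[
|V^N_\e(t,\x)-V^N(t,\x)|\le C\e^\gamma\qquad\text{for all }N\ge1,\ \e\in(0,1),\ (t,\x)\in[0,T]\times(\R^d)^N.
\]
If $\sigma$ and $\sigma_0$ depend only on $y$, the same holds for every $\gamma<1/2$.
\end{theorem}

Thus the limits $\e\to0$ and $N\to\infty$ commute. In the next statement, solutions are understood as particle limits (Definition \ref{defsol}).

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{main}, let $U^\e$ be solutions of \eqref{HJBe} along a common sequence of particle numbers, for a set of values of $\e$ accumulating at $0$. Then \eqref{HJB} has a solution $U$ along that sequence, and
\[
\sup_{[0,T]\times\PP(\R^d)}|U^\e-U|\le C\e^\gamma .
\]
This applies, along the full sequence, to the value functions \eqref{value} when the controls range over a compact subset of a Euclidean space and $b,L$ are bounded and Lipschitz.
\end{corollary}

Two explicit examples show what is new in the limit, and why (A3) asks for idiosyncratic noise.

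\begin{proposition}\label{examples}
(1) Let $d=1$, $\sigma=\sqrt\nu>0$ and $\sigma_0=s(x)(\cos2\pi y,\sin2\pi y)$, with $s>0$ smooth and periodic. Writing $s=s(x)$ and $s'=s(x')$, we have $\bar a=\nu+s^2$ and
\[
\bar c(x,x')=\nu+\frac{s^2+s'^2}2-\frac12\sqrt{\big(2\nu+(s-s')^2\big)\big(2\nu+(s+s')^2\big)}.
\]
The idiosyncratic variance increases from $\nu$ to $\bar a(x)-\bar c(x,x)=\sqrt{\nu^2+2\nu s^2}$. If $s$ is not constant, the kernel $\bar c$ has infinite rank.

(2) There are smooth data with $\sigma=0$, $a=I$ and $H=0$ for which $U^\e$ does not converge pointwise.
\end{proposition}

In (1), the average of $\sigma_0$ against $\pi^{x,m}$ is zero, yet a common noise survives. For nonconstant $s$, no finite family of Brownian motions generates it. In (2), each particle is a standard Brownian motion, so the obstruction cannot be seen in $\R^d$.

Our second theorem needs neither convexity nor idiosyncratic noise. Part (1) contains the problem of \cite{DEHZ} with additive noise of either kind.

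\begin{theorem}\label{sharp}
Assume (A1) and (A3$'$).

(1) Suppose that $\sigma,\sigma_0$ do not depend on $y$. Let $V^N$ solve \eqref{HJBN} with $\bar\bA=\bA^\e$ and $\bar H=\int_{\T^d}H\,dy$. Then $|V^N_\e-V^N|\le C\e$.

(2) Suppose that (A2)(b) holds, and replace $\bA^\e$ by $\e\bA^\e$ in \eqref{HJBNe}. Let $V^N$ solve \eqref{HJBN} with $\bar\bA=0$ and with $\bar H$ defined by the cell problem
\begin{equation}\label{visccell}
-\tfrac12a(y,x,m):D_y^2\chi+H(y,x,p+D_y\chi,m)=\bar H(x,p,m)\quad\text{in }\T^d.
\end{equation}
Then $|V^N_\e-V^N|\le C\sqrt\e$.

The constants are independent of $N$ and $\e$, the estimates pass to the Wasserstein space as in Corollary \ref{cor}, and both rates are optimal.
\end{theorem}

\subsection{Proof outline and methods}
A perturbed test function for Theorem \ref{main} would contain $\e^2\sum_{i,j}\psi(x^i/\e,x^j/\e):D^2_{ij}V^N$, and no bounds uniform in $N$ are available for the derivatives this requires. We compare the equations over short time steps of length $h\gg\e^2$ instead.

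\smallskip\noindent
\emph{Step 1. (Linearization.)} On each time step we linearize both Hamiltonians at the same momentum. Each solution is then estimated through a controlled diffusion. The two estimates involve the two diffusions separately, so their endpoints may be coupled in any way, adapted or not.

\smallskip\noindent
\emph{Step 2. (Conditional loss of memory.)} Ergodicity of \eqref{twoop} implies that, given the common noise, a particle forgets its initial fast variable. Together with an entropy bound on the drift, this replaces the controlled system by a sum of finitely dependent increments.

\smallskip\noindent
\emph{Step 3. (A central limit theorem uniform in $N$.)} The conditional fluctuations of this sum are independent across particles, and they produce the effective idiosyncratic noise. Its conditional mean lies near a subspace of small dimension, and it produces the effective common noise.

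\smallskip\noindent
\emph{Step 4. (Iteration.)} A quadratic penalization is propagated backward in time. The coupling error enters only through its square.

\subsection{Related literature and outlook}
First-order homogenization in infinite dimensions is studied in \cite{GT,DEHZ,P1,P2}. Zitridis \cite{Z1,Z2} considers singular perturbations and slow-fast McKean--Vlasov systems with common noise. For comparison principles with common noise, see \cite{DJS,BEHZ}. We are not aware of an earlier rate for \eqref{HJBe}, nor of an earlier identification of its limit when $\sigma_0$ oscillates. The proof of Theorem \ref{sharp} is a dimension-free form of the doubling arguments of Capuzzo-Dolcetta--Ishii \cite{CDI} and Qian--Sprekeler--Tran--Yu \cite{QSTY}. The latter paper proves the optimal rate $O(\sqrt\e)$ for viscous equations in $\R^d$. For other scalings of the viscosity, see \cite{LWZ} and its references.

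The limit has linear precedents. A Brownian flow is determined by its two-point motion \cite{Ku}, transport noise at small scales can act as a diffusion \cite{Ga}, and a random moving frame appears for periodic convection that is random in time \cite{KP}. Several tools are borrowed as well. Step 1 adapts the extremal shift of Krasovskii--Subbotin \cite{KS}. Step 2 uses two replicas as in \cite{BS}, an auxiliary drift as in the generalized couplings of \cite{KuS}, and Marton's inequality \cite{Ma}. Step 3 combines the martingale embedding of Eldan--Mikulincer--Zhai \cite{EMZ} with conditioning on alternate blocks, in the spirit of \cite{BLW}.

We do not claim that the exponents in Theorem \ref{main} are optimal. The example in Section \ref{sec:opt} shows only that they cannot exceed $1$. We also do not develop an intrinsic uniqueness theory for \eqref{HJB}, and we leave controlled volatility open.

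Section \ref{sec:ass} contains the assumptions and the cell problems. Section \ref{sec:sol} discusses solutions and their linearization. The central limit theorem is proved in Section \ref{sec:clt}, Theorem \ref{main} and Proposition \ref{examples} in Section \ref{sec:rate}, and Theorem \ref{sharp} in Section \ref{sec:sharp}. The appendix proves a lemma on Gaussian approximation.

\section{Notation, Assumptions and Preliminary Results}\label{sec:ass}

\subsection{Notation}
We equip $\mathcal H_N=(\R^d)^N$ with $\langle\x,\z\rangle=\frac1N\sum_ix^i\cdot z^i$ and the associated norm $\|\cdot\|$, so that $\dd(m_{\x},m_{\z})\le\|\x-\z\|$. The quadratic Wasserstein distance between the laws of two random elements of $\mathcal H_N$ is denoted by $\mathbf W$. We write $\Sigma=(\sigma,\sigma_0)$.

Constants $C,c>0$ depend only on $d,d_0,T,\gamma$ and the bounds in the assumptions. The notation $A\lesssim B$ means that, for every $\theta>0$, $A\le C_\theta\e^{-\theta}B$. Probability spaces are enlarged when needed, and couplings are chosen measurably in the conditioning variables.

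\subsection{Assumptions}
Let $\Lambda\ge1$.

\smallskip\noindent
(A1) $|G|\le\Lambda$, $G$ is $\Lambda$-Lipschitz for $\dd$, $|H(y,x,0,m)|\le\Lambda$, and
\[
|H(y,x,p,m)-H(y',x',p',m')|\le\Lambda(1+|p|+|p'|)\big(|y-y'|+|x-x'|+|p-p'|+\dd(m,m')\big).
\]

\noindent
(A2) Either (a) $H$ is convex in $p$, or (b) $H$ is $\Lambda$-Lipschitz in $p$.

\smallskip\noindent
(A3) $\sigma$ is symmetric and $\sigma\ge\Lambda^{-1}I$. The field $\Sigma$ is smooth and $\mathbb Z^d$-periodic in both $y$ and $x$, with each derivative bounded uniformly in $m$. Moreover $\Sigma$ and $D_y\Sigma$ are Lipschitz in $m$, uniformly in $(y,x)$.

\smallskip\noindent
(A3$'$) $\Sigma$ is bounded and Lipschitz in $(y,x,m)$, and $a\ge\Lambda^{-1}I$.

\smallskip
Periodicity in the slow variable is required only of the noise, and it is used only in Step 5 of the proof of Proposition \ref{clt}.

\subsection{Preliminary Results}
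Assume (A1)--(A3). A \emph{frozen particle} with coefficient $\Sigma=\Sigma(\cdot,x,m)$ is a solution of
\[
dY=\sigma(Y)\,dB+\sigma_0(Y)\,dB^0 .
\]
Different frozen particles always have independent noises $B$ and share $B^0$, so they are conditionally independent given $B^0$. A pair of them is a uniformly elliptic diffusion, with generator of the form \eqref{twoop}. Its semigroup $P_s$ on $\T^{2d}$ and its invariant measure $\pi$ satisfy
\begin{equation}\label{mix}
\Big\|P_sg-\int g\,d\pi\Big\|_\infty\le Ce^{-cs}\|g\|_\infty .
\end{equation}

\begin{proposition}\label{eff}
(1) The kernel $\bar c$ is smooth and periodic in $(x,x')$, with derivatives bounded uniformly in $m$.

(2) There are bounded Lipschitz maps $\bar\sigma(x,m)\ge\Lambda^{-1}I$ and $\bar\sigma_0(x,m)$, the latter with values in the Hilbert--Schmidt operators from a separable Hilbert space to $\R^d$, such that
\[
\bar c(x,x',m)=\bar\sigma_0(x,m)\bar\sigma_0(x',m)^*,\qquad\bar a=\bar\sigma^2+\bar\sigma_0\bar\sigma_0^* .
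\]

(3) $\bar H$ satisfies (A1) and (A2), with a larger constant. The equation
\begin{equation}\label{lincell}
-\tfrac12a(y,x,m):D_y^2\chi+H(y,x,p,m)=\bar H(x,p,m)
\end{equation}
has a periodic solution with $\|\chi\|_{C^2}\le C(1+|p|)$.
\end{proposition}

\begin{proof}
The fields $\Sigma(\cdot,x,m)$ lie in a bounded convex subset $\mathcal O$ of $C^1(\T^d)$ on which $\sigma\ge\Lambda^{-1}I$. For $\Sigma,\Sigma'\in\mathcal O$, let $\mathcal A$ be the generator of the corresponding pair, and define $\mathfrak c(\Sigma,\Sigma')$ as in \eqref{two}. By Schauder theory, $(\psi,k)\mapsto\mathcal A\psi+k$ is an isomorphism from $\{\psi\in C^{2,1/2}(\T^{2d}):\int\psi=0\}\times\R$ onto $C^{1/2}(\T^{2d})$, with uniformly bounded inverse. The second component of the inverse is integration against $\pi$. Since $\mathcal A$ is polynomial in $(\Sigma,\Sigma')$, the map $\mathfrak c$ has bounded derivatives of all orders on $\mathcal O\times\mathcal O$. This proves (1). The same argument for one particle shows that $\bar a$ is Lipschitz and proves (3), because the Lipschitz constant of $H$ in $y$ is at most $C(1+|p|)$.

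Let $M^\Sigma_s=\E[Y_s-Y_0\mid B^0]$. Conditional independence, It\^o's isometry and \eqref{mix} give $\E[M^\Sigma_s(M^{\Sigma'}_s)^\top]=s\,\mathfrak c(\Sigma,\Sigma')+O(1)$. Hence $\mathfrak c$ is a positive semidefinite kernel, and it factors as $\bar\sigma_0(\Sigma)\bar\sigma_0(\Sigma')^*$. Its mixed second derivative is bounded, so
\[
|\bar\sigma_0(\Sigma)-\bar\sigma_0(\Sigma')|^2=\tr\big[\mathfrak c(\Sigma,\Sigma)-\mathfrak c(\Sigma,\Sigma')-\mathfrak c(\Sigma',\Sigma)+\mathfrak c(\Sigma',\Sigma')\big]\le C\|\Sigma-\Sigma'\|_{C^1}^2 .
\]
Finally, $\pi^{x,x,m}$ is symmetric with marginals $\pi^{x,m}$. Therefore
\[
\bar a(x,m)-\bar c(x,x,m)=\iint\Big[\sigma(y)^2+\tfrac12\big(\sigma_0(y)-\sigma_0(y')\big)\big(\sigma_0(y)-\sigma_0(y')\big)^\top\Big]d\pi^{x,x,m}\ge\Lambda^{-2}I,
\]
and we let $\bar\sigma$ be the square root of this matrix.
\end{proof}

\begin{lemma}\label{forget}
Let $\nu_s^y$ be the conditional law, given $B^0$, of the position modulo $\mathbb Z^d$ at time $s\ge1$ of a frozen particle started at $y$. Then $\E\|\nu_s^y-\nu_s^0\|_{TV}\le Ce^{-cs}$.
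\end{lemma}

\begin{proof}
For $k\in\mathbb Z^d$ let $g_k(y,y')=e^{-2\pi ik\cdot(y-y')}$, and let $P_s$ be the semigroup of two particles with this same coefficient. Conditional independence gives
\[
\E\big[\widehat{\nu^y_s}(k)\,\overline{\widehat{\nu^{y'}_s}(k)}\big]=P_sg_k(y,y').
\]
Expanding the square and using \eqref{mix}, we get $\E|\widehat{\nu^y_s}(k)-\widehat{\nu^0_s}(k)|^2\le Ce^{-cs}$. The transition density of the pair at time $1$ has uniformly bounded derivatives of every order \cite[Chapter 9]{Fr}. So the same quantity is also at most $C(1+|k|)^{-2d-2}$. Summing the geometric mean of the two bounds over $k$ shows that the difference has a density whose squared $L^2$ norm has expectation at most $Ce^{-cs/2}$.
\end{proof}

\section{Solutions to 2nd order HJ equations in the Wasserstein Space}\label{sec:sol}

\subsection{Particle limits}
We use the following standard facts \cite{CIL,Fr}. Each particle equation above has a unique bounded, uniformly continuous viscosity solution. It is symmetric in the particles and bounded independently of $N$ and $\e$. It is Lipschitz in $\x$ for the norm $\|\cdot\|$ and $\frac12$-H\"older in $t$, with constants independent of $N$. Indeed, the usual proofs involve only the Lipschitz bounds of the data in this norm, with the diffusion coefficient measured in Hilbert--Schmidt norm. For $V^N_\e$ these constants may depend on $\e$. Under (A3), both \eqref{HJBNe} and \eqref{HJBN} are uniformly parabolic, and their solutions are classical for $t<T$.

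\begin{definition}\label{defsol}
Let $\mathcal N\subset\mathbb N$ be infinite. A function $U$ is a \emph{solution of \eqref{HJB} along $\mathcal N$} if $V^N(t,\x^N)\to U(t,m)$ whenever $N\to\infty$ in $\mathcal N$ and $\dd(m_{\x^N},m)\to0$. Solutions of \eqref{HJBe} are defined in the same way from $V^N_\e$.
\end{definition}

This is how solutions are constructed in \cite[Section 3]{DEHZ}. By equicontinuity and a diagonal argument, for any countable set of values of $\e$ there is a common $\mathcal N$ along which solutions exist.

\begin{proof}[Proof of Corollary \ref{cor} from Theorem \ref{main}]
If $m_{\x^N}\to m$, all limit points of $V^N(t,\x^N)$ lie within $C\e^\gamma$ of $U^\e(t,m)$. Since $\e$ can be arbitrarily small, there is only one, and it depends only on $(t,m)$.

In the control case, $H$ satisfies (A1) and (A2), and $V^N_\e$ is the value of the $N$-agent problem. By \cite{DPT}, it converges to \eqref{value} when the initial empirical measures converge and have bounded moments of some order greater than $2$. For fixed $\e$, Lipschitz continuity in $\dd$ removes the moment condition.
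\end{proof}

\subsection{Linearization}
Assume (A1)--(A3), and let $V$ be either $V^N_\e$ or $V^N$, with Hamiltonian $\bH$. A \emph{controlled process} on $[0,s]$ is a weak solution of
\[
dX^i_r=f^i(r,\X_r)\,dr+\sigma(\tfrac{X^i_r}\e,X^i_r,m_{\X_r})\,dB^i_r+\sigma_0(\tfrac{X^i_r}\e,X^i_r,m_{\X_r})\,dB^0_r,\qquad\X_0=\x,
\]
where $\bm f$ is bounded and measurable. For $V=V^N$ we use $\bar\sigma$, $\bar\sigma_0$ and a cylindrical Brownian motion $\bar B^0$ instead. Such processes exist by Girsanov's theorem. The \emph{energy} is $\En=\E\int_0^s\|\bm f\|^2dr$, and
\begin{equation}\label{move}
\E\|\X_r-\x\|^2\le Cs(1+\En)\qquad(r\le s).
\end{equation}

\begin{lemma}\label{lin}
Let $0\le t\le t+s\le T$, $\x,\p\in\mathcal H_N$ and $\delta\in(0,1)$. Write
\[
I(\X)=\langle\p,\X_s-\x\rangle+\int_0^s\bH(\X_r,\p)\,dr.
\]

(1) There is a controlled process with $\En\le Cs(1+\|\p\|^2)$ such that
\[
V(t,\x)\le\E[V(t+s,\X_s)-I(\X)].
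\]

(2) There is a controlled process such that
\[
(1+\delta)V(t,\x)\ge\E\big[(1+\delta)V(t+s,\X_s)-I(\X)\big]+c\delta\En-C\delta s(1+\|\p\|).
\]
\end{lemma}

\begin{proof}
Put $\bm q=\nabla V$, and display only the momentum argument of the Hamiltonian. By It\^o's formula,
\begin{align*}
\E V(t+s,\X_s)-V(t,\x)&=\E\int_0^s\frac1N\sum_i\big[H(q^i)+f^i\cdot q^i\big]dr,\\
\E I(\X)&=\E\int_0^s\frac1N\sum_i\big[H(p^i)+f^i\cdot p^i\big]dr .
\end{align*}
For (1) it suffices to choose $f$ measurably with $H(q)+f\cdot q\ge H(p)+f\cdot p$ and $|f|\le C(1+|p|)$. For (2) it suffices that
\[
H(q)+f\cdot q\le\min\big\{H(p)+f\cdot p,\ C(1+|p|)-c|f|^2\big\}.
\]
Under (A2)(b), both hold with $f=(H(p)-H(q))(q-p)/|q-p|^2$, taken to be $0$ if $q=p$. Under (A2)(a), take $-f\in\partial H(p)$ for (1) and $-f\in\partial H(q)$ for (2). In the last case $H(q)+f\cdot q=\min_{p'}\{H(p')+f\cdot p'\}\le C-c|f|^2$, and $f$ is bounded because $\nabla V$ is bounded for fixed $\e$ and $N$.
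\end{proof}

\section{A central limit theorem uniform in the number of particles}\label{sec:clt}

Assume (A1)--(A3). Let $\eta=\e^{1/3}$ in general, and $\eta=\e^{1/2}$ if $\Sigma$ depends only on $y$. Set
\[
\ell=\lceil|\log\e|^2\rceil,\qquad n=\lfloor\eta^{-2}/\ell\rfloor,\qquad\tau=n\ell,\qquad h=\e^2\tau .
\]
For small $\e$ we have
\begin{equation}\label{scales}
\tfrac12\eta^{-2}\le\tau\le\eta^{-2},\qquad h\le\e\le\eta^2,\qquad\text{and}\quad\tau h\le\eta^2\ \text{ when }\eta=\e^{1/3}.
\end{equation}
Note that $\ell\lesssim1$, and that $e^{-c\ell}$ decays faster than every power of $\e$. Define the Gaussian vector $\bm Z_{\x}$ by
\[
Z^i_{\x}=\bar\sigma(x^i,m_{\x})B^i_h+\bar\sigma_0(x^i,m_{\x})\bar B^0_h .
\]

\begin{proposition}\label{clt}
Let $\X$ be a controlled process on $[0,h]$ for either equation, started at $\x$, with energy $\En$. Then
\[
\mathbf W^2(\X_h-\x,\bm Z_{\x})\lesssim\e^2+h\En .
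\]
\end{proposition}

\begin{proof}
For the effective equation, use the same noises for $\X$ and $\bm Z_{\x}$. Proposition \ref{eff} and \eqref{move} give the bound $C(h^2+h\En)$, which suffices.

For the oscillating equation put $\bm Y_s=\X_{\e^2s}/\e$, and rescale the Brownian motions accordingly. With $\beta^i=(B^i,B^0)$,
\[
dY^i=\e f^i\,ds+\Sigma(Y^i,X^i,m_{\X})\,d\beta^i,\qquad\e^2\,\E\int_0^\tau\|\bm f\|^2ds=\En .
\]
We must show that $\mathbf W^2(\bm Y_\tau-\bm Y_0,\e^{-1}\bm Z_{\x})\lesssim1+\tau\En$.

\smallskip\noindent
\emph{Step 1. (Freezing the slow variables.)} Let $\Sigma^i=(\sigma^i,\sigma_0^i)=\Sigma(\cdot,x^i,m_{\x})$ and
\[
\rho_s^2=\frac1N\sum_i\sup_y|\Sigma(y,X^i,m_{\X})-\Sigma^i(y)|^2 .
\]
If $\Sigma$ depends only on $y$, then $\rho=0$. Otherwise \eqref{move} and \eqref{scales} give $\int_0^\tau\E\rho_s^2\,ds\le C(\eta^2+\En)$.

For a constant $\kappa$, let $\hat{\bm Y}$ solve
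\[
d\hat Y^i=\kappa R^i\,ds+\Sigma^i(\hat Y^i)\,d\beta^i,\qquad\bm R=\bm Y-\hat{\bm Y},\qquad\hat{\bm Y}_0=\bm Y_0 .
\]
If $\kappa$ is large in terms of the Lipschitz constant of $\Sigma$, It\^o's formula gives
\[
\frac d{ds}\E\|\bm R\|^2\le-\E\|\bm R\|^2+\e^2\E\|\bm f\|^2+C\E\rho^2 .
\]
Let $J_k=[(k-1)\ell,k\ell]$ and $e_k=\int_{J_k}\E\|\bm R\|^2ds$. Then
\begin{equation}\label{ek}
\sum_{k=1}^ne_k\le C(\eta^2+\En).
\end{equation}
Put $M^i_k=\int_{J_k}\Sigma^i(\hat Y^i)\,d\beta^i$. The Cauchy--Schwarz inequality for the drift and It\^o's isometry for the martingale part yield
\begin{equation}\label{YM}
\E\Big\|\bm Y_\tau-\bm Y_0-\sum_k\bm M_k\Big\|^2\le C(1+\tau\En).
\end{equation}

\noindent
\emph{Step 2. (A finitely dependent model.)} Let $\omega$ be a path of $B^0$ of length $\ell$. Let $\mathcal K^i_\omega(y)$ be the conditional law, given $\omega$, of the increment $Y_\ell-y$ of the frozen particle with coefficient $\Sigma^i$ started at $y$. It depends on $y$ only modulo $\mathbb Z^d$.

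Let $\upsilon$ be uniform on $[0,1]^2$ and independent of $\omega$. Use its first coordinate to generate a point $\phi^i(\omega,\upsilon)\in\T^d$ with conditional law $\nu^0_\ell$. Use its second coordinate to generate an increment $\psi^i(y,\omega,\upsilon)$ with conditional law $\mathcal K^i_\omega(y)$, in such a way that $y+\psi^i$ and $\phi^i$ are maximally coupled on $\T^d$. By Lemma \ref{forget},
\begin{equation}\label{coal}
\mathbb P\big(y+\psi^i(y,\omega,\upsilon)\ne\phi^i(\omega,\upsilon)\ \text{in }\T^d\big)\le Ce^{-c\ell}\qquad\text{for every }y .
\end{equation}
Let $\omega_k$ be the increments of $B^0$ on $J_k$, and let $\omega_0$ be an additional independent copy. Given uniform variables $\upsilon^i_k$, independent of each other and of the $\omega_k$, define
\[
\Delta^i_k=\psi^i\big(\phi^i(\omega_{k-1},\upsilon^i_{k-1}),\omega_k,\upsilon^i_k\big),\qquad\bm S=\sum_{k=1}^n\bm\Delta_k .
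\]

\noindent
\emph{Step 3. (Coupling with the model.)} We construct the $\upsilon^i_k$ inductively, starting from independent $\upsilon^i_0$. Let $\mathcal F_k$ be generated by the history of the system up to time $k\ell$, by $\omega_0$, and by the $\upsilon^i_j$ with $j\le k$. Put $D^i_k=\hat Y^i_{k\ell}-\hat Y^i_{(k-1)\ell}$.

On $J_k$, the process $\hat Y^i$ is a frozen particle driven by $(B^i+\int u^i\,ds,B^0)$, where $u^i=\kappa\sigma^i(\hat Y^i)^{-1}R^i$. The relative entropy, with respect to Wiener measure, of a Brownian motion plus an adapted drift $u$ is at most $\frac12\E\int|u|^2$; see \cite{Le}. We apply this conditionally on $\mathcal F_{k-1}$. The law of $\omega_k$ is not changed by the drift. Hence, by the chain rule for entropy, the conditional law $Q$ of $\bm D_k$ given $(\mathcal F_{k-1},\omega_k)$ satisfies
\[
\E\,\mathrm{Ent}(Q\mid Q^0)\le CNe_k,\qquad Q^0=\bigotimes_i\mathcal K^i_{\omega_k}(\hat Y^i_{(k-1)\ell}).
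\]
Marton's inequality \cite{Ma} states that a measure $Q$ on an $N$-fold product can be coupled with a product measure $Q^0$ so that the expected fraction of differing coordinates is at most $(\mathrm{Ent}(Q\mid Q^0)/2N)^{1/2}$. Using fresh randomness, we can therefore choose $(\upsilon^i_k)_i$ independent and uniform given $(\mathcal F_{k-1},\omega_k)$, with
\[
\zeta_k:=\frac1N\sum_i\mathbb P\big(D^i_k\ne\psi^i(\hat Y^i_{(k-1)\ell},\omega_k,\upsilon^i_k)\big)\le C\sqrt{e_k}.
\]
The variables $\omega_k$ and $\upsilon^i_k$ are then mutually independent, as required in Step 2.

Suppose that the coupling for particle $i$ succeeds on blocks $k-1$ and $k$, and that the event in \eqref{coal} does not occur on block $k-1$. Then $D^i_k=\Delta^i_k$. With $\zeta_0=1$, this gives
\[
\frac1N\sum_i\mathbb P(D^i_k\ne\Delta^i_k)\le\zeta_k+\zeta_{k-1}+Ce^{-c\ell}.
\]
On the event $D^i_k=\Delta^i_k$ we have $M^i_k-\Delta^i_k=-\kappa\int_{J_k}R^i\,ds$. To treat its complement, note that both $M^i_k$ and $\Delta^i_k$ have the law of the endpoint of a continuous martingale with bracket at most $C\ell$. So for $F=M^i_k$ or $F=\Delta^i_k$,
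\begin{equation}\label{tail}
\E\big[|F|^2\mathbf 1_{\{|F|>\ell\}}\big]\le Ce^{-c\ell}.
\end{equation}
The variables $\bm M_k-\bm\Delta_k$ are martingale differences for $(\mathcal F_k)$. Using \eqref{ek} and $n\le\tau\le\eta^{-2}$, we obtain
\begin{equation}\label{MS}
\E\Big\|\sum_k\bm M_k-\bm S\Big\|^2\lesssim1+\sum_k(e_k+\sqrt{e_k})\lesssim1+\En+\sqrt{n(\eta^2+\En)}\lesssim1+\tau\En .
\end{equation}
By \eqref{YM} and \eqref{MS}, it remains to show that $\mathbf W^2(\bm S,\e^{-1}\bm Z_{\x})\lesssim1$.

\smallskip\noindent
\emph{Step 4. (Covariances and the idiosyncratic part.)} We drop $m_{\x}$ from the notation. For $i\ne j$, the pair $(\Delta^i_k,\Delta^j_k)$ has exactly the law of the increments over $[\ell,2\ell]$ of two frozen particles started at $0$. By It\^o's isometry and \eqref{mix}, its cross covariance is $\ell\bar c(x^i,x^j)+O(e^{-c\ell})$. Similarly, the covariance of $\Delta^i_k$ is $\ell\bar a(x^i)+O(e^{-c\ell})$. Increments over different blocks are orthogonal.

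Let $\mathcal W=\sigma(\omega_0,\dots,\omega_n)$ and $\bar{\bm S}=\E[\bm S\mid\mathcal W]$. The $S^i$ are conditionally independent given $\mathcal W$. Using a conditionally independent replica when $i=j$, we find, for all $i,j$,
\begin{equation}\label{cov}
\E[\bar S^i(\bar S^j)^\top]=\tau\bar c(x^i,x^j)+O(1),\qquad\mathrm{Cov}(S^i-\bar S^i)=\tau\bar\sigma(x^i)^2+O(1).
\end{equation}
Now replace $\Delta^i_k$ by $\Delta^i_k\mathbf 1_{\{|\Delta^i_k|\le\ell\}}$ minus its mean. By \eqref{tail}, this changes $S^i$ by $O(ne^{-c\ell})$ in $L^2$ and preserves \eqref{cov}. So we may assume that $|\Delta^i_k|\le2\ell$.

We use the Powers--St{\o}rmer inequality $|\mathbf C^{1/2}-\mathbf C'^{1/2}|^2_{HS}\le\tr|\mathbf C-\mathbf C'|$. It bounds the squared Wasserstein distance between centered Gaussians by the trace norm of the difference of their covariances. Together with Lemma \ref{gauss} and \eqref{cov}, it yields vectors $Z^i\sim\mathcal N(0,\tau\bar\sigma(x^i)^2)$, independent of $\mathcal W$, with
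\[
\E|S^i-\bar S^i-Z^i|^2\lesssim1 .
\]
We perform these couplings independently given $\mathcal W$. The $Z^i$ are then independent of each other and jointly independent of $\mathcal W$.

\smallskip\noindent
\emph{Step 5. (The common part.)} Let $\bm Z^0=(\bar\sigma_0(x^i)\bar B^0_\tau)_i$. Since $\bar{\bm S}$ is $\mathcal W$-measurable, it suffices to prove $\mathbf W^2(\bar{\bm S},\bm Z^0)\lesssim1$.

Fix $\theta>0$. Let $\Pi$ be the orthogonal projection of $\mathcal H_N$ onto the vectors $(v(x^i))_i$, where $v$ is a trigonometric polynomial of degree at most $\e^{-\theta}$. Its rank is $K\le C\e^{-d\theta}$. The random field $x\mapsto\bar\sigma_0(x)\bar B^0_\tau$ has the smooth periodic covariance $\tau\bar c$. Truncating its Fourier series gives
\[
\E\|(I-\Pi)\bm Z^0\|^2\le C_\theta\,\tau\e^2\le C_\theta .
\]
Let $\mathbf C,\mathbf C^0$ be the covariance operators of $\bar{\bm S},\bm Z^0$ on $\mathcal H_N$. By \eqref{cov}, the $d\times d$ blocks of $\mathbf C-\mathbf C^0$ are $O(1/N)$. Its trace and its operator norm are therefore $O(1)$. It follows that $\tr|\Pi(\mathbf C-\mathbf C^0)\Pi|\le CK$, and that
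\[
\E\|(I-\Pi)\bar{\bm S}\|^2=\tr\mathbf C-\tr\Pi\mathbf C\Pi\le\E\|(I-\Pi)\bm Z^0\|^2+CK .
\]
Finally, $\Pi\bar{\bm S}$ is the sum of the vectors $\Pi\,\E[\bm\Delta_k\mid\mathcal W]$. These are centered functions of $(\omega_{k-1},\omega_k)$, of norm at most $2\ell$. Apply Lemma \ref{gauss} with the $\omega_k$ in the role of the $\upsilon_k$ and with no conditioning. We obtain
\[
\mathbf W^2(\Pi\bar{\bm S},\Pi\bm Z^0)\le CK\ell^2\log(2n).
\]
Since $\theta$ is arbitrary, the proof is complete.
\end{proof}

\section{Uniform convergence and rate of convergence under (A1)--(A3)}\label{sec:rate}

\subsection{Averaging the Hamiltonian}
We keep the scales of Section \ref{sec:clt}.

\begin{lemma}\label{avg}
For a controlled process on $[0,h]$ for either equation, with Hamiltonian $\bH$, and for every $\p\in\mathcal H_N$,
\[
\Big|\E\int_0^h\bH(\X_r,\p)\,dr-h\bar\bH(\x,\p)\Big|\le Ch\eta(1+\|\p\|)(1+\sqrt\En).
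\]
\end{lemma}

\begin{proof}
By (A1) and \eqref{move}, freezing the slow variables at $(x^i,m_{\x})$ costs at most $Ch(1+\|\p\|)\sqrt{h(1+\En)}$. Since $\sqrt h\le\eta$, this settles the effective case.

In the oscillating case, let $\chi^i$ solve \eqref{lincell} at $(x^i,p^i,m_{\x})$. It\^o's formula for $\e^2\chi^i(X^i/\e)$ gives
\begin{multline*}
\Big|\E\int_0^h\big[H(X^i_r/\e,x^i,p^i,m_{\x})-\bar H(x^i,p^i,m_{\x})\big]dr\Big|\\
\le C(1+|p^i|)\Big(\e^2+\E\int_0^h\big(\e|f^i|+|X^i_r-x^i|+\|\X_r-\x\|\big)dr\Big).
\end{multline*}
Average over $i$, and use the Cauchy--Schwarz inequality, \eqref{move} and $\e^2\le2h\eta^2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The solutions are uniformly bounded, so we may assume that $\e$ is small. Let $\delta=\e^\gamma$. Since $\eta/\delta$ is a positive power of $\e$, we can fix $\theta>0$ so that $\varkappa:=\e^{-\theta}\eta^2/\delta^2\to0$. By \eqref{scales}, Proposition \ref{clt} then implies
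\begin{equation}\label{clt2}
\mathbf W^2(\X_h-\x,\bm Z_{\x})\le C\varkappa\delta^2(h+\En).
\end{equation}
Let $(V,V')$ be $(V^N_\e,V^N)$ or $(V^N,V^N_\e)$. We say that $P(t,\lambda,b)$ holds if
\[
V(t,\x)-(1+\delta)V'(t,\x')\le\frac\lambda2\|\x-\x'\|^2+b\qquad\text{for all }\x,\x'\in\mathcal H_N .
\]

\noindent
\emph{Step 1. (Times close to $T$.)} Let $T-h\le t\le T$. Apply Lemma \ref{lin} with $\p=0$ and $s=T-t$. By \eqref{move} and $h\le\delta^2$,
\begin{align*}
V(t,\x)&\le G(m_{\x})+C\delta,\\
(1+\delta)V'(t,\x')&\ge G(m_{\x'})-C\delta-C\delta\sqrt{\En'}+c\delta\En'\ge G(m_{\x'})-C\delta .
\end{align*}
Since $G$ is Lipschitz, $P(t,\delta^{-1},C\delta)$ holds.

\smallskip\noindent
\emph{Step 2. (One time step.)} We claim that there is $C_1$ with the following property. For every $M\ge1$, if $\e$ is small in terms of $M$ and $1\le\lambda\delta\le M$, then
\begin{equation}\label{step}
P(t+h,\lambda,b)\quad\Longrightarrow\quad P\big(t,\lambda(1+C_1h),\,b+C_1\lambda h\delta^2\big).
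\end{equation}
Fix $\x,\x'$, and put $r=\|\x-\x'\|$ and $\p=\lambda(\x-\x')$. Then $1+\|\p\|\le\lambda(\delta+r)$. Let $\X$ be given by Lemma \ref{lin}(1) for $V$ at $\x$, and $\X'$ by Lemma \ref{lin}(2) for $V'$ at $\x'$. In both cases we use $s=h$ and this $\p$. Denote the energies by $\En$ and $\En'$.

By Proposition \ref{eff}, $\mathbf W^2(\bm Z_{\x},\bm Z_{\x'})\le Chr^2$. By \eqref{clt2}, we can therefore couple the endpoints so that $\bm\Xi=(\X_h-\x)-(\X'_h-\x')$ satisfies
\[
\E\|\bm\Xi\|^2\le Chr^2+C\varkappa\delta^2(h+\En+\En').
\]
Subtract the two inequalities of Lemma \ref{lin}, and use $P(t+h,\lambda,b)$ under this coupling. The terms linear in $\bm\Xi$ cancel, because
\[
\frac\lambda2\|\x-\x'+\bm\Xi\|^2-\langle\p,\bm\Xi\rangle=\frac\lambda2r^2+\frac\lambda2\|\bm\Xi\|^2 .
\]
By Lemma \ref{avg} and Proposition \ref{eff}(3), the two Hamiltonian terms and the last term in Lemma \ref{lin}(2) contribute at most
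\[
C\lambda h(\delta+r)\big[r+\delta+\eta(\sqrt\En+\sqrt{\En'})\big]\le C\lambda h(\delta^2+r^2)+C\lambda h\eta^2(\En+\En').
\]
Since $h\eta^2\le\varkappa\delta^2$, we arrive at
\[
V(t,\x)-(1+\delta)V'(t,\x')\le\frac\lambda2r^2+b+C\lambda h(\delta^2+r^2)+C\varkappa\lambda\delta^2(\En+\En')-c\delta\En' .
\]
Here $C$ and $c$ do not depend on $M$. Take $\e$ so small that $C\varkappa M\le c$ and $\varkappa M^2\le1$. The terms containing $\En'$ then have a nonpositive sum. Moreover $\En\le Ch\lambda^2(\delta^2+r^2)$, so $\varkappa\lambda\delta^2\En\le C\lambda h(\delta^2+r^2)$. This proves \eqref{step}.

\smallskip\noindent
\emph{Step 3. (Iteration.)} Take $M=e^{C_1T}$. Every $t\in[0,T]$ is reached from $[T-h,T]$ in at most $T/h$ backward steps, during which $\lambda\delta\le M$. Hence $P(t,M/\delta,C\delta)$ holds. Taking $\x=\x'$ and using the bound on $V'$ gives $V-V'\le C\delta$. The two choices of $(V,V')$ prove the theorem. \qed

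\subsection{Proof of Proposition \ref{examples}}
(1) The coefficient $a=\nu+s^2$ does not depend on $y$. Put $A=\nu+(s^2+s'^2)/2$ and $B=ss'$. On functions of $w=y-y'$, the operator \eqref{twoop} acts as $(A-B\cos2\pi w)\partial_w^2$. Its invariant density is $\sqrt{A^2-B^2}/(A-B\cos2\pi w)$. Integrating $B\cos2\pi w$ against this density gives $\bar c=A-\sqrt{A^2-B^2}$, which is the stated formula.

Suppose that the range of $s(\cdot)$ contains an interval, and take distinct values $s'_1,\dots,s'_k>0$ in it. The corresponding functions of $s$ are analytic in the strip $|\mathrm{Im}\,s|<\sqrt{2\nu}$. Only the $j$-th one has an unbounded derivative near $s'_j+i\sqrt{2\nu}$. They are thus linearly independent on every real interval, and the rank is infinite.

(2) Take $d=2$ and
\[
\sigma_0(y)=\begin{pmatrix}1&0&0\\0&\cos2\pi y_1&\sin2\pi y_1\end{pmatrix},\qquad G(m)=\iint\cos(x_2-x_2')\,m(dx)m(dx').
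\]
For two particles started at $0$ and $e_1$, the difference of the first coordinates is constant. The difference of the second coordinates is therefore a Brownian motion with variance $2-2\cos(2\pi/\e)$ per unit time. Consequently
\[
U^\e\big(0,\tfrac12\delta_0+\tfrac12\delta_{e_1}\big)=\tfrac12+\tfrac12e^{-T(1-\cos(2\pi/\e))},
\]
which has no limit. \qed

\section{Non-oscillating noise and small noise}\label{sec:sharp}

\subsection{Rate of convergence}
We prove both parts of Theorem \ref{sharp} together. In case (1), let $\delta=\e$ and let $\chi(y;x,p,m)$ solve \eqref{lincell}. In case (2), let $\delta=\sqrt\e$ and let $\chi$ solve \eqref{visccell}. We normalize $\chi$ to have mean zero.

\begin{lemma}\label{corr}
The corrector exists and $\|\chi\|_{C^2}\le C(1+|p|)$. Both $\chi$ and $\bar H$ satisfy the Lipschitz bound of (A1) in $(x,p,m)$, with a larger constant.
\end{lemma}

\begin{proof}
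Let $|v|\le\Lambda$, and suppose that $-\frac12a:D^2\psi+v\cdot D\psi=g+k$ on $\T^d$, with $k$ constant and $\int\psi=0$. The maximum principle, the $W^{2,q}$ estimates and compactness give
\[
|k|+\|\psi\|_{C^{1,1/2}}\le C\|g\|_\infty .
\]
Both cell problems have this form with $\|g\|_\infty\le C(1+|p|)$. In case (1), take $v=0$ and subtract the mean of $H$. In case (2), use (A2)(b). The Leray--Schauder theorem gives existence, and Schauder estimates give the $C^2$ bound. The difference of two correctors solves an equation of the same form, with
\[
\|g\|_\infty\le C(1+|p|+|p'|)\big(|x-x'|+|p-p'|+\dd(m,m')\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the estimates in Theorem \ref{sharp}]
We may assume that $\delta$ is small. For $\Theta,\alpha>0$, maximize over $t\in[0,T]$ and $\x,\z,\bm\xi,\p\in\mathcal H_N$ the function
\begin{align*}
\Psi={}&V^N_\e(t,\x)-V^N(t,\z)-\frac{\delta^2}N\sum_i\chi(x^i/\e;\xi^i,p^i,m_{\bm\xi})-\frac\delta2\|\x-\bm\xi\|^2\\
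&-\frac1{2\delta}\|\x-\z\|^2-\frac1{2\delta}\|\x-\z-\delta\p\|^2-\Theta(T-t)-\alpha(1+\|\x\|^2)^{1/2}.
\end{align*}
The maximum is attained, because the corrector term is at most $C\delta^2(1+\|\p\|)$. At a maximum point, put $\bm q=2(\x-\z)/\delta-\p$.

Optimality in $\z$ and the Lipschitz bound for $V^N$ give $\|\bm q\|\le C$. Optimality in $\p$ and Lemma \ref{corr} give $\|\x-\z-\delta\p\|\le C\delta^2(1+\|\p\|)$, that is, $\|\bm q-\p\|\le C\delta(1+\|\p\|)$. Hence $\|\p\|\le C$. Optimality in $\bm\xi$ then gives $\delta\|\x-\bm\xi\|\le C\delta^2$. In summary,
\begin{equation}\label{close}
\|\p\|\le C,\qquad\|\bm q-\p\|+\|\x-\z\|+\|\x-\bm\xi\|\le C\delta .
\end{equation}

Suppose that $t<T$. Keep $\bm\xi$ and $\p$ fixed, and group the smooth terms that depend only on $\x$ with $V^N_\e$. The parabolic theorem on sums \cite[Theorem 8.3]{CIL} gives time derivatives differing by $-\Theta$, and matrices $\mathsf X,\mathsf Y$ with
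\[
\begin{pmatrix}\mathsf X&0\\0&-\mathsf Y\end{pmatrix}\le\frac C{N\delta}\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
\]
In case (1), this implies $\bar\bA(\x):\mathsf X-\bar\bA(\z):\mathsf Y\le C\|\x-\z\|^2/\delta\le C\delta$. In case (2), it implies $\e\bA^\e(\x):\mathsf X\le C\e/\delta=C\delta$.

The Hessian of $\frac\delta2\|\x-\bm\xi\|^2$ also contributes at most $C\delta$. The Hessian of the corrector term is block diagonal, so only $a$ acts on it. Let $\chi^i$ denote the $i$-th corrector, with its derivatives evaluated at $y^i=x^i/\e$. Subtracting the two viscosity inequalities, we get
\begin{align*}
\Theta\le C\delta+o_\alpha(1)+\frac1N\sum_i\Big[&\tfrac12a(y^i,x^i,m_{\x}):D^2\chi^i+\bar H(z^i,q^i,m_{\z})\\
&-H\big(y^i,x^i,q^i+\tfrac{\delta^2}\e D\chi^i+\delta(x^i-\xi^i),m_{\x}\big)\Big],
\end{align*}
where $o_\alpha(1)\to0$ as $\alpha\to0$. The factor $\delta^2/\e$ equals $\delta$ in case (1) and $1$ in case (2). The cell equation at $(\xi^i,p^i,m_{\bm\xi})$, Lemma \ref{corr}, \eqref{close} and the Cauchy--Schwarz inequality bound the average by $C\delta$.

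Thus, if $\Theta$ is a large multiple of $\delta$ and $\alpha$ is small, the maximum is attained at $t=T$. There $\Psi\le C\delta$, by \eqref{close}. Evaluating $\Psi$ at $\x=\z=\bm\xi$, $\p=0$ and letting $\alpha\to0$ gives $V^N_\e-V^N\le C\delta$. The opposite inequality follows by applying this to $-G$ and $-H(y,x,-p,m)$.
\end{proof}

\subsection{Optimality of the rates}\label{sec:opt}
Take $d=1$ and constant $\sigma,\sigma_0$ with $a=2$.

For (1), let $H=\cos2\pi y+p\sin2\pi y$ and $G=0$. Then $\bar H=0$ and $V^N=0$. Moreover $V^N_\e=\frac1N\sum_iu^\e(t,x^i)$, where $u^\e$ is the $\e$-periodic solution of
\[
-\partial_tu^\e-\partial_x^2u^\e+\sin(2\pi x/\e)\,\partial_xu^\e+\cos(2\pi x/\e)=0,\qquad u^\e(T,\cdot)=0 .
\]
The invariant density is proportional to $\exp(\frac\e{2\pi}\cos(2\pi x/\e))$. The mean of $u^\e(0,\cdot)$ against it is $-T\e/(4\pi)+O(\e^2)$. Hence $\sup|V^N_\e-V^N|\ge c\e$ for every $N$ and small $\e$.

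For (2), let $H=0$ and $G(m)=\int\min\{|x|,1\}\,m(dx)$. Then $V^N(0,\bm0)=0$, whereas $V^N_\e(0,\bm0)=\E\min\{\sqrt{2\e}\,|B_T|,1\}\ge c\sqrt\e$.

Both lower bounds are attained at Dirac masses, so they hold for $U^\e-U$ as well. This completes the proof of Theorem \ref{sharp}. \qed

\appendix
\section{Gaussian approximation}

The following lemma is a conditional, finitely dependent version of \cite[Theorem 1]{EMZ}. The first step of its proof follows that paper.

\begin{lemma}\label{gauss}
Let $\omega_0,\dots,\omega_n,\upsilon_0,\dots,\upsilon_n$ be independent, and let $\mathcal W=\sigma(\omega_0,\dots,\omega_n)$. For $1\le k\le n$, let $\Delta_k$ be a function of $(\omega_{k-1},\omega_k,\upsilon_{k-1},\upsilon_k)$ with values in the ball of radius $\beta$ of a $K$-dimensional Euclidean space. Put $S=\sum_k\Delta_k$ and $S^\circ=S-\E[S\mid\mathcal W]$. There is a centered Gaussian vector $Z$, independent of $\mathcal W$ and with the same covariance as $S^\circ$, such that
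\[
\E|S^\circ-Z|^2\le CK\beta^2\log(2n),
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\xi_1,\dots,\xi_n$ be bounded by $\beta$, and conditionally independent and centered given a $\sigma$-field $\mathcal G$. Assume that their conditional laws $\mu_k$ and $\mu_l$ are independent whenever $|k-l|\ge2$. We first prove the assertion for $\sum_k\xi_k$, with $Z$ independent of $\mathcal G$.

Every centered law on a ball is the terminal law of a continuous martingale $\mathsf m$, started at $0$, with $d\langle\mathsf m\rangle_t=\Gamma_t\,dt$. Here $\Gamma_t$ is an orthogonal projection, nonzero before a stopping time $\varsigma$ and zero afterwards \cite{EMZ}. To see this, write the law as a mixture of centered laws carried by the vertices of simplices. Then run a Brownian motion in the simplex, continuing inside each face that it reaches. Since $|\mathsf m|\le\beta$, the conditional expectation of the remaining time is always at most $\beta^2$. Hence $\mathbb P(\varsigma>2j\beta^2)\le2^{-j}$.

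Given $\mathcal G$, realize the $\xi_k$ by independent such martingales, and put $A_t=\sum_k\Gamma^k_t$ and $\bar A_t=\E A_t$. Then $\sum_k\xi_k=\int_0^\infty A_t^{1/2}dB_t$ for a Brownian motion $B$ independent of $\mathcal G$. Let $Z=\int_0^\infty\bar A_t^{1/2}dB_t$. It has the required covariance.

Almost surely the range of $A_t$ lies in that of $\bar A_t$, and we take inverses on the latter. Expand in eigenbases of the two matrices and use $(\sqrt u-\sqrt v)^2\le(u-v)^2/v$. Since $\Gamma^k$ and $\Gamma^l$ are independent for $|k-l|\ge2$, we get
\[
\E|A_t^{1/2}-\bar A_t^{1/2}|_{HS}^2\le\E|(A_t-\bar A_t)\bar A_t^{-1/2}|_{HS}^2\le3\sum_k\E|\Gamma_t^k\bar A_t^{-1/2}|_{HS}^2=3\tr(\bar A_t\bar A_t^{-1})\le3K .
\]
The left side is also at most $4\tr\bar A_t$, and $\int_{2j\beta^2}^\infty\tr\bar A_t\,dt\le n\beta^22^{-j}$. It\^o's isometry, with $j=\lceil\log_2(2n)\rceil$, gives the claim.

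\smallskip\noindent
\emph{Step 2.} Let $\mathcal G$ be generated by $\mathcal W$ and the $\upsilon_k$ with $k$ even. Put $\Delta_0=\Delta_{n+1}=0$ and $F_k=\Delta_k+\Delta_{k+1}$. Then
\[
S^\circ=\sum_{k\text{ odd}}\big(F_k-\E[F_k\mid\mathcal G]\big)+\sum_{k\text{ even}}\big(\E[F_k\mid\mathcal G]-\E[F_k\mid\mathcal W]\big).
\]
Given $\mathcal G$, the $k$-th term of the first sum depends only on $\upsilon_k$. Given $\mathcal W$, the same is true in the second sum. In both sums, the conditional law of the $k$-th term depends only on variables with indices $k-1,k,k+1$.

So Step 1 applies to each sum, with $4\beta$ in place of $\beta$. It gives $Z_1$ independent of $\mathcal G$, and $Z_2$ independent of $\mathcal W$. The second sum is $\mathcal G$-measurable, so we can build $Z_2$ from $\mathcal G$ and fresh randomness. Then $Z_1$, $Z_2$ and $\mathcal W$ are independent. The two sums are uncorrelated, and $Z=Z_1+Z_2$ has the required properties.
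\end{proof}

\end{document}
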